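\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\lie}{{\mathfrak g}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\ext}[1]{\Lambda^{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Endo}{Endo}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\bf A short proof that Nielsen zeta functions on infra-nilmanifolds are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dekimpe and Dugardein proved that every self-map of an infra-nilmanifold has a rational Nielsen zeta function. We deduce their theorem from the averaging formula by two short observations about a semigroup of matrices. The argument treats all maps at once, needs no further coverings or Lefschetz numbers, and expresses the zeta function as an alternating product of explicit determinants. We also recover their formulas relating Nielsen and Lefschetz numbers.
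\end{abstract}

\section{Introduction}
Fixed point theory associates two homotopy invariants with a self-map $f$ of a compact polyhedron. The Lefschetz number $L(f)$ is the sum of the indices of the fixed point classes of $f$. The Nielsen number $N(f)$ counts the classes of nonzero index, and so bounds the number of fixed points from below (see \cite{Jiang}). Their values on the iterates of $f$ are collected in the zeta functions
\[
L_f(z)=\exp\left(\sum_{k=1}^{\infty}\frac{L(f^k)}{k}z^k\right)
\quad\mbox{and}\quad
N_f(z)=\exp\left(\sum_{k=1}^{\infty}\frac{N(f^k)}{k}z^k\right),
\]
due to Smale \cite{Smale} and Fel'shtyn (see \cite{Fel}) respectively. The first is always rational, but the second need not be.

\medskip

For nilmanifolds, the rationality of $N_f(z)$ goes back to Fel'shtyn and Hill (see \cite{Fel}). Dekimpe and Dugardein \cite{DD} proved it for all maps on all infra-nilmanifolds. Fel'shtyn and Lee \cite{FL} treated infra-solvmanifolds of type (R) by the same method. Recently Tertooy \cite{Ter} settled the case of all compact infra-solvmanifolds, through a new invariant of endomorphisms of virtually polycyclic groups and a study of determinant averages.

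The proof in \cite{DD} starts from the averaging formula, which writes $N(f^k)$ as the mean of the numbers $|\det(I-AD^k)|$, with $A$ running through a finite group $F$. The difficulty is to remove the absolute values. To do so, the holonomy representation is decomposed in two stages, as in \cite{DDP}. The signs are then found by following the orbits of an auxiliary function $F\to F$, as in \cite{DDM}, and by counting real eigenvalues. Finally, $f$ is lifted to a double covering and Smale's result is applied.

\medskip

In this paper we give a shorter proof (Theorem~\ref{main}). We regard the matrices $AD^k$ as a single semigroup. In a suitable norm, the powers of $AD^k$ and of $D^k$ stretch each vector by exactly the same amount. Hence all elements of the semigroup have the same non-expanding subspace, and the signs form a character (Lemma~\ref{signs}). Moreover, averaging over $F$ is compatible with taking powers (Lemma~\ref{averages}). Together these facts make $N(f^k)$ an alternating sum of traces of $k$-th powers. The two lemmas replace all of the steps listed above, and singular maps $D$ need no separate treatment.

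\medskip

Several ideas are borrowed. The sign rule of Lemma~\ref{signs} is a form of \cite[Proposition~3.6]{DD}, which builds on \cite{DDM,DDP}; what we offer is its proof. Reading the sign of $\det(I-X)$ from the orientation of the expanding directions, and twisting by that sign, are classical in hyperbolic dynamics \cite{Smale,Fried}. Exterior powers are used as in the case of tori and nilmanifolds \cite{Fel,BLP}, and Lemma~\ref{averages} is a variant of the usual averaging projection. We have consulted only the opening sections of \cite{Ter}, and we claim no priority for any step that may also occur in its Section~5 on determinant averages.

\section{Infra-nilmanifolds}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\lie$. A pair $(\delta,\D)\in G\rtimes\Endo(G)$ is viewed as the affine map $h\mapsto\delta\,\D(h)$ of $G$. We call $\D$ its linear part. Linear parts multiply when affine maps are composed.

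An \emph{infra-nilmanifold} is a quotient $M=\Gamma\backslash G$, where $\Gamma\subseteq G\rtimes\Aut(G)$ is a torsion-free subgroup such that $\Gamma\cap G$ is a uniform lattice in $G$ and the linear parts of the elements of $\Gamma$ form a finite group $F$. This is the \emph{holonomy group}. We identify it with a subgroup of $\GL(\lie)$ by taking differentials.

Let $f:M\to M$ be continuous. A lift $\tilde f:G\to G$ of $f$ determines an endomorphism $\varphi$ of $\Gamma$ by $\tilde f\circ\gamma=\varphi(\gamma)\circ\tilde f$. We quote two results, which are also the starting point of \cite{DD}.

\begin{theorem}[K.B.\ Lee \cite{Lee}]\label{affine}
There is a pair $(\delta,\D)\in G\rtimes\Endo(G)$, called an affine homotopy lift of $f$, such that $(\delta,\D)\circ\gamma=\varphi(\gamma)\circ(\delta,\D)$ for all $\gamma\in\Gamma$.
\end{theorem}

\begin{theorem}[J.B.\ Lee and K.B.\ Lee \cite{LL06,LL09}]\label{averaging}
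If $(\delta,\D)$ is an affine homotopy lift of $f$ and $D=\D_\ast:\lie\to\lie$ is the differential of $\D$, then
\[
N(f)=\frac1{\#F}\sum_{A\in F}|\det(I-AD)|
\quad\mbox{and}\quad
L(f)=\frac1{\#F}\sum_{A\in F}\det(I-AD).
\]
\end{theorem}

Comparing linear parts in Theorem~\ref{affine} gives $DA=A'D$, where $A,A'\in F$ are the linear parts of $\gamma$ and $\varphi(\gamma)$. Thus $DF\subseteq FD$, and by induction
\begin{equation}\label{commute}
D^kF\subseteq FD^k\qquad(k\geq1).
\end{equation}
Since $(\delta,\D)^k$ is an affine homotopy lift of $f^k$, we also have
\begin{equation}\label{iterates}
N(f^k)=\frac1{\#F}\sum_{A\in F}|\det(I-AD^k)|\qquad(k\geq1).
\end{equation}
The proof of rationality uses nothing about $f$ beyond \eqref{commute} and \eqref{iterates}.

\section{The holonomy group and a semigroup of matrices}
By \eqref{commute} we have $FD^k\cdot FD^l\subseteq FD^{k+l}$, so
\[ S=\bigcup_{k\geq1}FD^k \]
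is a semigroup of linear maps of $\lie$.

For any linear map $X$ of $\lie$, let $E(X)\subseteq\lie$ be the sum of the real generalized eigenspaces of $X$ for the eigenvalues of modulus $\leq1$. This subspace is $X$-invariant, the map induced on $\lie/E(X)$ has only eigenvalues of modulus $>1$, and $E(X^k)=E(X)$ for $k\geq1$. The Jordan form shows that, in any norm,
\begin{equation}\label{growth}
E(X)=\{v\in\lie\;:\;\|X^mv\|\mbox{ grows at most polynomially in }m\}.
\end{equation}
We fix an $F$-invariant norm on $\lie$, for instance the sum of the $F$-translates of any norm, and we put
\[ E=E(D)\quad\mbox{and}\quad u=\dim\lie/E. \]
If $X$ preserves $E$, we write $\overline X$ for the induced map of $\lie/E$. A determinant on the zero space is $1$.

\begin{lemma}\label{signs}
We have $E(X)=E$ for all $X\in S$. Consequently $\chi(X)=\sign\det\overline X$ defines a multiplicative function $\chi:S\to\{\pm1\}$, and
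\[ |\det(I-X)|=(-1)^u\chi(X)\det(I-X)\qquad(X\in S). \]
\end{lemma}

\begin{proof}
Let $X\in FD^k$. Then $X^m\in FD^{km}$, so $\|X^mv\|=\|D^{km}v\|$ for all $v\in\lie$ and $m\geq1$. By \eqref{growth}, $E(X)=E(D^k)=E$. In particular, $\overline X$ is defined and invertible, and $\chi$ is multiplicative because the determinant is.

Now write
\[ \det(I-X)=\det(I-X|_E)\,\det(I-\overline X). \]
The eigenvalues of $X|_E$ have modulus $\leq1$, so $\det(I-tX|_E)\neq0$ for $0\leq t<1$. By continuity from $t=0$, the first factor is $\geq0$. The eigenvalues of $\overline X$ have modulus $>1$, so $\det(tI-\overline X)\neq0$ for $0\leq t\leq1$. Hence the second factor has the sign of $\det(-\overline X)$, which is $(-1)^u\chi(X)$.
\end{proof}

\begin{lemma}\label{averages}
Let $R$ be a multiplicative map from $S$ to the endomorphisms of a real vector space. Then, for all $k\geq1$,
\[ \frac1{\#F}\sum_{A\in F}R(AD^k)=\left(\frac1{\#F}\sum_{A\in F}R(AD)\right)^k. \]
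\end{lemma}

\begin{proof}
Denote the left-hand side by $P_k$. Given $B\in F$, use \eqref{commute} to write $D^kB=B'D^k$ with $B'\in F$. As $A\mapsto AB'$ permutes $F$,
\[ P_k\,R(BD)=\frac1{\#F}\sum_{A\in F}R(AB'D^{k+1})=P_{k+1}. \]
Averaging over $B$ gives $P_kP_1=P_{k+1}$.
\end{proof}

\section{Nielsen numbers as traces}
We can now prove the main result. Here $\ext jX$ denotes the map induced by $X$ on the $j$-th exterior power of $\lie$.

\begin{theorem}\label{main}
Let $f$ be any continuous self-map of an infra-nilmanifold. Then $N_f(z)$ is a rational function. More precisely, with the notation above,
\[
N_f(z)=\prod_{j=0}^{\dim\lie}\det(I-zT_j)^{(-1)^{u+j+1}},
\quad\mbox{where}\quad
T_j=\frac1{\#F}\sum_{A\in F}\chi(AD)\,\ext j(AD).
\]
\end{theorem}

\begin{proof}
Recall that $\det(I-X)=\sum_j(-1)^j\Tr\ext jX$. Using \eqref{iterates} and Lemma~\ref{signs}, and then Lemma~\ref{averages} for the multiplicative maps $X\mapsto\chi(X)\ext jX$, we obtain
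\[
N(f^k)=\sum_j(-1)^{u+j}\Tr\left(\frac1{\#F}\sum_{A\in F}\chi(AD^k)\,\ext j(AD^k)\right)
=\sum_j(-1)^{u+j}\Tr T_j^k.
\]
The formula follows, since $\exp\left(\sum_{k\geq1}\Tr(T^k)z^k/k\right)=\det(I-zT)^{-1}$ for every square matrix $T$.
\end{proof}

This completes the proof of rationality. Dekimpe and Dugardein also relate $N(f^k)$ to Lefschetz numbers \cite[Theorems~4.1, 4.4 and 4.5]{DD}. We show next that these statements follow from Lemma~\ref{signs} as well, by their final computation.

For $A\in F$, relation \eqref{commute} gives $\|D^mAv\|=\|D^mv\|$, so $A$ preserves $E$ by \eqref{growth}. Thus $\varepsilon(A)=\det\overline A$ defines a homomorphism $\varepsilon:F\to\{\pm1\}$. Let $\Gamma_+$ be the kernel of the composite $\Gamma\to F\to\{\pm1\}$. This subgroup has index at most $2$, and is the \emph{positive part} of $\Gamma$ in the sense of \cite{DD}. Let $p$ and $n$ be the numbers of real eigenvalues of $D$ in $(1,\infty)$ and in $(-\infty,-1)$ respectively, counted with multiplicity.

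\begin{theorem}\label{lefschetz}
The map $f$ lifts to a self-map $f_+$ of $\Gamma_+\backslash G$ with the same affine homotopy lift. If $\Gamma_+=\Gamma$, then
\[
N(f^k)=(-1)^{p+(k+1)n}L(f^k),\qquad
N_f(z)=L_f\big((-1)^nz\big)^{(-1)^{p+n}}.
\]
If $\Gamma_+\neq\Gamma$, then
\[
N(f^k)=(-1)^{p+(k+1)n}\big(L(f_+^k)-L(f^k)\big),\qquad
N_f(z)=\left(\frac{L_{f_+}((-1)^nz)}{L_f((-1)^nz)}\right)^{(-1)^{p+n}}.
\]
In particular, $N(f)$ equals $|L(f)|$ or $|L(f)-L(f_+)|$.
\end{theorem}

\begin{proof}
Since $\overline D$ is invertible, $DA=A'D$ implies $\varepsilon(A')=\varepsilon(A)$. Hence $\varphi(\Gamma_+)\subseteq\Gamma_+$, and $\tilde f$ descends to the required map $f_+$.

Non-real eigenvalues occur in conjugate pairs, so $(-1)^u=(-1)^{p+n}$ and $\chi(AD^k)=\varepsilon(A)(-1)^{kn}$. By \eqref{iterates} and Lemma~\ref{signs},
\[ N(f^k)=(-1)^{p+(k+1)n}\,\frac1{\#F}\sum_{A\in F}\varepsilon(A)\det(I-AD^k). \]
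If $\varepsilon$ is trivial, this average is $L(f^k)$ by Theorem~\ref{averaging}. Otherwise, it is the average of $\det(I-AD^k)$ over $\ker\varepsilon$ minus its average over $F$. As $\ker\varepsilon$ is the holonomy group of $\Gamma_+$, this difference is $L(f_+^k)-L(f^k)$. Substitution in the definition of $N_f(z)$ gives the remaining formulas.
\end{proof}

\begin{remark}
Theorems~\ref{affine} and~\ref{averaging} also hold for infra-solvmanifolds of type (R) \cite{LL09}. The proofs above therefore apply unchanged to that class, for which the results are noted in \cite{DD} and developed in \cite{FL}.
\end{remark}

\section{Some examples}
We apply Theorem~\ref{main} to two maps on the Klein bottle $\Gamma\backslash\R^2$. Here $\Gamma$ is generated by $\alpha(x,y)=(x+\frac12,-y)$ and $\beta(x,y)=(x,y+1)$, so $F=\{I,A\}$ with $A=\diag(1,-1)$.

\medskip

First take $D=\diag(-1,2)$. It induces a map $f$, because $D\alpha=\alpha^{-1}D$ and $D\beta=\beta^2D$. The subspace $E$ is the $x$-axis, so $u=1$, $\chi(D)=1$ and $\chi(AD)=-1$. We find $T_0=0$, $T_1=\diag(0,2)$ and $T_2=-2$. Hence
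\[ N_f(z)=\frac{1+2z}{1-2z}, \]
in agreement with the direct computation in \cite{FL}.

\medskip

Next take $D(x,y)=(2x,2x)$. It induces a map $g$, because $D\alpha=\alpha^2\beta D$ and $D\beta=D$. This $D$ is singular and does not commute with $A$. Now $E$ is the $y$-axis, $u=1$ and $\chi(D)=\chi(AD)=1$. We find $T_0=1$, $T_1=\diag(2,0)$ and $T_2=0$, so that
\[ N_g(z)=\frac{1-z}{1-2z}\quad\mbox{and}\quad N(g^k)=2^k-1. \]

\end{document}
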